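\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Unboundedness of the fractional Dehn twist coefficient on every concordance class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove (Theorem \ref{conc}) that every smooth concordance class contains closures of $n$-braids with fractional Dehn twist coefficient $n-O(1)$. Hence neither the slice genus nor any other concordance invariant bounds this coefficient independently of the number of strands. We also exhibit ribbon twisted torus knots that close $n$-braids with coefficient exactly $n-2$.
\end{abstract}

\section{Introduction.}\label{intro}

The fractional Dehn twist coefficient $\omega(\beta)$ of a braid $\beta\in B_n$ measures how many times $\beta$ rotates the punctured disk near its boundary \cite{Malyutin}. It is not an invariant of the closure $\hat\beta$, but a large value forces the closure to be complicated. For example, it follows from a theorem of Ito \cite{Ito-genus} that if $\hat\beta$ is a knot $K$, then
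\begin{equation}\label{ito}
|\omega(\beta)|\leq g(K)+2,
\end{equation}
where $g$ is the Seifert genus. The number of strands does not appear in (\ref{ito}).

Hubbard, Kawamuro, Kose, Martin, Plamenevskaya, Raoux, Truong and Turner \cite{HKK} raised the problem of finding a four-dimensional version, with the smooth slice genus $g_4$ in place of $g$. For a quasipositive braid on $n\geq3$ strands that closes to a knot $K$, they proved
\begin{equation}\label{hkk}
\omega(\beta)\leq 2g_4(K)+n-2.
\end{equation}
Feller \cite{Feller} then treated all braids.

\medskip
\textbf{The slice-Bennequin inequality for $\omega$.} \ {\it If the closure of $\beta\in B_n$ is a knot $K$, then
\begin{equation}\label{feller}
|\omega(\beta)|\leq 2g_4(K)+n-1.
\end{equation}}

Unlike (\ref{ito}), both bounds deteriorate as $n$ grows. They leave open whether $g_4$ alone bounds $\omega$, and in particular whether $\omega$ is bounded on the braids that close to slice knots. To our knowledge this has not been decided.

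We show that the answer is no, and that the same failure occurs in every concordance class. By Theorem \ref{conc}, a knot of braid index $b$ is ribbon concordant to the closure of an $n$-braid with $\omega\geq n-b-1$, for every large $n$. The new knot can be chosen to have the same Alexander polynomial as the old one and the same Vassiliev invariants up to any given order. It is hyperbolic when $n$ is a large prime. So the term $n$ in (\ref{feller}) is needed, with coefficient exactly one, in each concordance class separately. Theorem \ref{extremal} shows that (\ref{hkk}) is attained for every $n\geq3$ and every slice genus, and Theorem \ref{explicit} gives slice examples by a closed formula.

The mechanism is Theorem \ref{main}. A suitable conjugate of one positive crossing is equal to a full twist times a braid that admits a negative destabilization. It adds only one saddle to a surface in the four-ball, yet it turns one arc almost once around the boundary of the disk. We position $k$ such conjugates so that their effects add up, with a total loss of only one turn.

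That products of conjugates can be large in the Dehornoy order is known: see Malyutin and Netsvetaev \cite{MN} and Ito \cite{Ito-kernel}, who proves that nontrivial normal subgroups are unbounded. Feller \cite{Feller} shows that the defect of the quasimorphism $\omega$ is exactly one. Here we need the exact rate for any number of factors, because a concordance allows only one band for each new strand. Lemma \ref{normal} adapts a standard argument about contracting intervals for groups acting on the circle; see \cite{Ghys}.

\section{One full twist for each positive band.}\label{bands}

This section contains the basic construction (Theorem \ref{main}) and its consequences for quasipositive knots.

Throughout, $n\geq3$ and $\sigma_1,\dots,\sigma_{n-1}$ are the Artin generators of $B_n$. A \emph{positive band} is a conjugate of a generator, and a braid is \emph{quasipositive} if it is a product of positive bands. Put
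\[
H=B_{n-1}=\langle\sigma_1,\dots,\sigma_{n-2}\rangle,\qquad
\sigma=\sigma_{n-1},
\]
\[
\delta=\sigma_1\cdots\sigma_{n-1},\qquad
\rho=\sigma_{n-2}\cdots\sigma_1 .
\]
The full twists of $B_n$ and of $H$ are $z=\delta^n$ and $\tau=\rho^{\,n-1}$. They satisfy the standard relation
\begin{equation}\label{fulltwist}
z=\tau\,(\sigma_{n-1}\cdots\sigma_1)(\sigma_1\cdots\sigma_{n-1})=\tau\sigma\rho\delta .
\end{equation}
The center of $B_n$ is $\langle z\rangle$. We call a subgroup \emph{noncentral} if it is not contained in $\langle z\rangle$.

A braid is \emph{$\sigma$-positive} if it is represented by a word that contains $\sigma$ and does not contain $\sigma^{-1}$. We use the following theorems of Dehornoy and Laver; see \cite{DDRW}, where the generators are numbered in the opposite order.
\begin{itemize}
\item[(D)] For each $g\in B_n$ exactly one of the following holds: $g\in H$, $g$ is $\sigma$-positive, $g^{-1}$ is $\sigma$-positive.
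\item[(L)] Every positive band is $\sigma$-positive or lies in $H$.
\end{itemize}

\begin{definition}
Let $X=B_n/H$, with base point $o=H$. Write $gH<g'H$ if $g^{-1}g'$ is $\sigma$-positive. Let $[x,x']=\{y\in X: x\leq y\leq x'\}$. We call this interval {\em short} if $x\leq x'<zx$.
\end{definition}

By (D), this is a total order on $X$. It is preserved by the transitive left action of $B_n$. By (L),
\begin{equation}\label{positive}
py\geq y\qquad\text{for every positive braid $p$ and every $y\in X$.}
\end{equation}
We have $zy>y$ for all $y$, because $z$ is central and $\sigma$-positive. For any braid $g$, both $z^mg$ and $z^mg^{-1}$ are positive when $m$ is large. So for all $x,y\in X$ there is a unique integer $m$ with $z^mx\leq y<z^{m+1}x$. When $x=o$ we denote it by $\lfloor y\rfloor$.

The number $\lfloor\beta o\rfloor$ differs from the signed Dehornoy floor of $\beta$ by a bounded amount. Malyutin \cite{Malyutin} shows that
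\[
\omega(\beta)=\lim_{k\to\infty}\frac{\lfloor\beta^ko\rfloor}{k},
\]
that $\omega$ is invariant under conjugation, and that
\begin{equation}\label{defect}
|\omega(\alpha\beta)-\omega(\alpha)-\omega(\beta)|\leq1 .
\end{equation}
Conjugating $y$ to $o$ and iterating, we get, for any $y\in X$ and $m\in\mathbb Z$,
\begin{equation}\label{test}
\beta y\geq z^my\ \Longrightarrow\ \omega(\beta)\geq m,
\qquad
\beta y\leq z^my\ \Longrightarrow\ \omega(\beta)\leq m .
\end{equation}
Thus $\omega$ vanishes on $H$. Since $\sigma_1\in H$, it vanishes on all powers of positive bands. By (\ref{defect}),
\begin{equation}\label{upper}
\omega(\beta)\leq k-1\qquad\text{if $\beta$ is a product of $k\geq1$ positive bands.}
\end{equation}

\begin{theorem}\label{main}
Let $N$ be a noncentral normal subgroup of $B_n$. Let $\alpha\in H$, let $k\geq1$, and let $i_1,\dots,i_k\in\{1,\dots,n-1\}$. There are $g_1,\dots,g_k\in N$ such that
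\[
\beta=(g_k\sigma_{i_k}g_k^{-1})\cdots(g_1\sigma_{i_1}g_1^{-1})\,\alpha
\]
satisfies $\omega(\beta)\geq k-1$. If $\alpha=1$, then $\omega(\beta)=k-1$.
\end{theorem}

The proof rests on three lemmas.

\begin{lemma}\label{contract}
If $[x,x']$ is short and $y<y'$, then $g[x,x']\subset[y,y']$ for some $g\in B_n$.
\end{lemma}

\textbf{Proof of Lemma \ref{contract}.}
By transitivity we may assume $x=y=o$. The braid $\rho\delta\sigma^{-1}$ lies in $H$, so (\ref{fulltwist}) gives
\begin{equation}\label{key}
z\sigma^{-1}o=\tau\sigma o .
\end{equation}

Since $y'>o$, we can write $y'=h\sigma wo$, where $h\in H$ and the word $w$ does not contain $\sigma^{-1}$. Then $wo\geq o$, so $y'\geq h\sigma o$. Choose $j$ such that $\tau^jh$ is positive. By (\ref{positive}),
\begin{equation}\label{below}
\tau^jy'\geq\tau^jh\sigma o\geq\sigma o .
\end{equation}

Since $z^{-1}x'<o$, we have in the same way $z^{-1}x'\leq h'\sigma^{-1}o$ for some $h'\in H$. Choose $l$ such that $\tau^lh'^{-1}$ is positive. Then $h'\sigma^{-1}o\leq\tau^l\sigma^{-1}o$ by (\ref{positive}). Together with (\ref{key}) and (\ref{below}), this gives
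\[
x'\leq\tau^lz\sigma^{-1}o=\tau^{l+1}\sigma o\leq\tau^{l+j+1}y'.
\]
Hence $g=\tau^{-(l+j+1)}$ satisfies $go=o$ and $gx'\leq y'$.
\hfill$\Box$

\begin{lemma}\label{move}
If $N$ is a noncentral subgroup, there are $f\in N\langle z\rangle$ and $p\in X$ with $p<fp<zp$.
\end{lemma}

\textbf{Proof of Lemma \ref{move}.}
Take $f\in N\setminus\langle z\rangle$. Suppose that for every $p\in X$ we have $fp=z^{m(p)}p$ for some integer $m(p)$. By (\ref{test}), $m(p)=\omega(f)$ for all $p$. So $f_0=z^{-\omega(f)}f$ acts trivially on $X$, that is, every conjugate of $f_0$ lies in $H$.

Consider Artin's faithful action of $B_n$ on the free group with basis $u_1,\dots,u_n$. The subgroup $H$ fixes $u_n$, and each $u_i$ is in the orbit of $u_n$. Thus $f_0$ fixes every $u_i$, and $f_0=1$. This contradicts the choice of $f$.

Therefore $z^mp<fp<z^{m+1}p$ for some $p$ and $m$. Replace $f$ by $z^{-m}f$.
\hfill$\Box$

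\begin{lemma}\label{normal}
Let $N$ be a noncentral normal subgroup. The braid $g$ in Lemma \ref{contract} can be chosen in $N\langle z\rangle$.
\end{lemma}

\textbf{Proof of Lemma \ref{normal}.}
We first prove the following.
\begin{itemize}
\item[$(*)$] If $y<y'$, some element of $N\langle z\rangle$ maps $[z^{-1}y',y]$ into $[y,y']$.
\end{itemize}
Take $f$ and $p$ from Lemma \ref{move} and put $p'=\min\{fp,\ f^{-1}zp\}$. Then $p<p'<zp$ and $f[p,p']\subset[p',zp]$. The interval $[p',zp]$ is short, so Lemma \ref{contract} gives $h\in B_n$ with $h[p',zp]\subset[y,y']$. This means that $y\leq hp'$ and $hp\leq z^{-1}y'$. Hence $[z^{-1}y',y]\subset h[p,p']$, and
\[
hfh^{-1}[z^{-1}y',y]\subset hf[p,p']\subset h[p',zp]\subset[y,y'].
\]
Since $N\langle z\rangle$ is normal, $(*)$ follows.

Now let $[x,x']$ be short and let $y<y'$. After translating $[y,y']$ by a power of $z$, we may assume $x\leq y<zx$.

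\textbf{Case 1}. Suppose $y\geq x'$. Replace $y'$ by $\min\{y',zx\}$, which still exceeds $y$. Then $[x,x']\subset[z^{-1}y',y]$, and $(*)$ applies.

\textbf{Case 2}. Suppose $y<x'$. Replace $y'$ by $\min\{y',x'\}$, which still exceeds $y$. By $(*)$ for the pair $x'<zx$, some element of $N\langle z\rangle$ maps $[x,x']$ into $[x',zx]$. Next, $z^{-1}$ maps $[x',zx]$ onto $[z^{-1}x',x]\subset[z^{-1}y',y]$. A second application of $(*)$ maps this interval into $[y,y']$.
\hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{main}.}
Put $c_j=\sigma^{-j}o$. Since $\omega(\sigma^{-k})=0$, (\ref{test}) shows that $c_k>z^{-1}o$. So
\[
o=c_0>c_1>\cdots>c_k>z^{-1}o .
\]
In particular $c_{j-1}\leq o<zc_j<zc_{j-1}$, and $[c_{j-1},zc_j]$ is short for $1\leq j\leq k$.

Fix $j$. The generator $\sigma_{i_j}$ is conjugate to $\sigma$, and $\sigma o>o$. So there is $y\in X$ with $y<\sigma_{i_j}y$. By Lemma \ref{normal}, some $g\in N\langle z\rangle$ maps $[c_{j-1},zc_j]$ into $[y,\sigma_{i_j}y]$. Let $b_j=g^{-1}\sigma_{i_j}g$. As $z$ is central, $b_j=g_j\sigma_{i_j}g_j^{-1}$ for some $g_j\in N$. We have
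\[
b_jc_{j-1}\geq g^{-1}\sigma_{i_j}y\geq zc_j .
\]

Since $\alpha o=o=c_0$, these $k$ inequalities combine to give
\[
\beta o=b_k\cdots b_1c_0\geq z^kc_k>z^{k-1}o .
\]
By (\ref{test}), $\omega(\beta)\geq k-1$. If $\alpha=1$, equality follows from (\ref{upper}).
\hfill$\Box$

\begin{theorem}\label{extremal}
For all $n\geq3$ and $r\geq0$ there is a quasipositive $n$-braid $\beta$ whose closure is a knot of slice genus $r$ and which has $\omega(\beta)=2r+n-2$.
\end{theorem}

\textbf{Proof of Theorem \ref{extremal}.}
Apply Theorem \ref{main} to the $k=2r+n-1$ letters of the word $\sigma_1^{2r+1}\sigma_2\cdots\sigma_{n-1}$, with $\alpha=1$ and with $N$ the pure braid group $P_n$. The resulting braid $\beta$ has the same permutation as this word, so it closes to a knot. It has $\omega(\beta)=2r+n-2$. By Rudolph's theorem \cite{Rudolph}, a knot that closes a product of $k$ positive bands in $B_n$ has slice genus $(k-n+1)/2$, and this equals $r$.
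\hfill$\Box$

\medskip
For $r=0$ one can take a twisted torus knot: add $n$ negative full twists to $n-1$ strands of the torus braid of type $(n,(n-1)^2)$.

\begin{theorem}\label{explicit}
For $n\geq3$ the braid
\[
\beta_n=(\sigma_1\cdots\sigma_{n-1})^{(n-1)^2}(\sigma_1\cdots\sigma_{n-2})^{-n(n-1)}
\]
is quasipositive, closes to a ribbon knot, and has $\omega(\beta_n)=n-2$.
\end{theorem}

\textbf{Proof of Theorem \ref{explicit}.}
Put $A=\delta^{n-1}$ and $B=\rho^{\,n}$. Then $\beta_n=A^{n-1}\tau^{-n}=A^{n-1}B^{-(n-1)}$. By (\ref{fulltwist}), $A=z\delta^{-1}=\tau\sigma\rho$. Hence
\[
AB^{-1}=\tau\sigma\rho^{\,1-n}=\tau\sigma\tau^{-1}
\]
is a positive band. The identity
\[
A^cB^{-c}=\bigl(A^{c-1}(AB^{-1})A^{-(c-1)}\bigr)\,A^{c-1}B^{-(c-1)}
\]
shows by induction that $A^cB^{-c}$ is a product of $c$ positive bands. So $\beta_n$ is a product of $n-1$ positive bands.

Since $(n-1)^2=n(n-2)+1$, we also have $\beta_n=z^{n-2}\delta\tau^{-n}$. Thus $\beta_n$ has the permutation of $\delta$ and closes to a knot. Multiplying a braid by $g\sigma_ig^{-1}$ inserts one crossing between $g$ and $g^{-1}$, which is an oriented band move on the closure. So the knot $\hat\beta_n$ arises from the $n$-component unlink by $n-1$ band moves, and it is ribbon.

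Finally, $\beta_no=z^{n-2}\delta o>z^{n-2}o$. By (\ref{test}) and (\ref{upper}), $\omega(\beta_n)=n-2$.
\hfill$\Box$

\begin{remark}
{\rm The closure of $\beta_3$ is the well-known quasipositive ribbon knot $8_{20}$, up to mirror image. The factorization of $A^cB^{-c}$ compares the torus links $T(n,(n-1)c)$ and $T(n-1,nc)$. Baader \cite{Baader} constructed small cobordisms between such pairs, and the factorization can be viewed as a braid version of that comparison.}
\end{remark}

\section{Twisting inside a concordance class.}\label{classes}

We now apply Theorem \ref{main} to an arbitrary knot. A \emph{ribbon concordance from $K$ to $K'$} is a smooth concordance that is built, starting at $K$, from births and saddles only.

\begin{definition}
For a knot $K$, let $M_K(n)$ be the supremum of $\omega(\beta)$ over all $\beta\in B_n$ whose closure is a knot smoothly concordant to $K$.
\end{definition}

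\begin{theorem}\label{conc}
Let the knot $K$ be the closure of $\alpha\in B_b$, and let $m\geq1$. For every $n\geq\max\{3,b+1\}$ there is $\beta\in B_n$, closing to a knot $K'$, with the following properties.
\begin{enumerate}
\item[{\rm(1)}] $\omega(\beta)\geq n-b-1$.
\item[{\rm(2)}] There is a ribbon concordance from $K$ to $K'$.
\item[{\rm(3)}] All Vassiliev invariants of order at most $m$ agree on $K$ and $K'$.
\item[{\rm(4)}] If $n\geq5$, then $K$ and $K'$ have the same Alexander polynomial.
\item[{\rm(5)}] If $n$ is a sufficiently large prime, then $K'$ is hyperbolic.
\end{enumerate}
Consequently
\begin{equation}\label{growth}
n-b-1\leq M_K(n)\leq n-1+2g_4(K),
\end{equation}
and $M_K(n)/n\to1$ for every knot $K$.
\end{theorem}

We first prepare three lemmas. Let $e:B_n\to\mathbb Z$ be the exponent sum. Since $e(z)=n(n-1)$, a nontrivial braid with $e=0$ is not central.

\begin{lemma}\label{intersect}
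If $N_1$ and $N_2$ are noncentral normal subgroups of $B_n$, then $N_1\cap N_2$ is noncentral.
\end{lemma}

Results of this kind are due to Long \cite{Long}. The lemmas of Section \ref{bands} give a short proof.

\medskip
\textbf{Proof of Lemma \ref{intersect}.}
The commutator subgroup $[N_1,N_2]$ lies in $N_1\cap N_2$ and in the kernel of $e$. So it suffices to show that it is nontrivial. Suppose instead that $N_1$ and $N_2$ commute.

By Lemma \ref{move} there are $f\in N_2\langle z\rangle$ and $p\in X$ with $p<fp<zp$. The interval $[o,\sigma^2o]$ is short by (\ref{test}), and $o<\sigma o<\sigma^2o$. Mapping it into $[fp,zp]$ by Lemma \ref{contract}, we find $x$ with $fp<x<zp$. By Lemma \ref{normal}, some $g\in N_1\langle z\rangle$ maps $[p,x]$ into $[p,fp]$. Then
\[
gx\leq fp\leq fgp=gfp .
\]
So $x\leq fp$, a contradiction.
\hfill$\Box$

\begin{lemma}\label{ribbon}
Let $\alpha\in B_b\subset B_n$ close, as a $b$-braid, to a knot $K$. Let $g_b,\dots,g_{n-1}\in P_n$. Then
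\begin{equation}\label{form}
\beta=(g_b\sigma_bg_b^{-1})\cdots(g_{n-1}\sigma_{n-1}g_{n-1}^{-1})\,\alpha
\end{equation}
closes to a knot, and there is a ribbon concordance from $K$ to $\hat\beta$.
\end{lemma}

\textbf{Proof of Lemma \ref{ribbon}.}
The braid
\begin{equation}\label{stab}
\beta_0=\sigma_b\cdots\sigma_{n-1}\,\alpha
\end{equation}
is conjugate to an iterated Markov stabilization of $\alpha$, so it closes to $K$. Since $\beta$ and $\beta_0$ have the same permutation, $\hat\beta$ is a knot.

As an $n$-braid, $\alpha$ closes to the split union of $K$ and an unlink of $n-b$ components. This link arises from $K$ by $n-b$ births. The $n-b$ bands in (\ref{form}) give $n-b$ oriented saddles from this link to $\hat\beta$. They reduce the number of components from $n-b+1$ to one, so each of them joins two components. The resulting cobordism from $K$ to $\hat\beta$ is connected and orientable, and has Euler characteristic zero. It is therefore an annulus.
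\hfill$\Box$

\begin{lemma}\label{hyperbolic}
Let $n$ be prime and let $\beta\in B_n$ close to a knot. If $\omega(\beta)\geq5$ and $e(\beta)<n(n-1)$, then $\hat\beta$ is hyperbolic.
\end{lemma}

\textbf{Proof of Lemma \ref{hyperbolic}.}
If $\beta$ were periodic, then $\beta^r=z^s$ for some $r>0$ and some $s$. This would give $e(\beta)=\omega(\beta)\,n(n-1)$, contrary to the hypotheses.

Suppose $\beta$ were reducible. It permutes the punctures transitively, so the outermost curves of a reducing system would partition them into blocks of one size $d$, with $1<d<n$. This is impossible because $n$ is prime.

Hence $\beta$ is pseudo-Anosov. Its Dehornoy floor is at least $3$, because the floor differs from $\omega(\beta)$ by at most one. Ito \cite{Ito-geometry} proves that if a pseudo-Anosov braid with Dehornoy floor at least $3$ closes to a knot, then this knot is hyperbolic.
\hfill$\Box$

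\medskip
\textbf{Proof of Theorem \ref{conc}.}
Let $\gamma_1P_n=P_n$ and $\gamma_{j+1}P_n=[P_n,\gamma_jP_n]$. The subgroup $\gamma_{m+1}P_n$ is normal in $B_n$. It is nontrivial, because $P_n$ contains a free group of rank two, and it lies in the kernel of $e$. So it is noncentral.

Let $R$ be the kernel of the reduced Burau representation $\phi$. For $n\geq5$ it is nontrivial, by the theorems of Moody, Long--Paton and Bigelow \cite{Bigelow}. It lies in the kernel of $e$, since $\det\phi(\beta)=(-t)^{e(\beta)}$. So it is noncentral too.

Put $N=\gamma_{m+1}P_n\cap R$ if $n\geq5$, and $N=\gamma_{m+1}P_n$ otherwise. By Lemma \ref{intersect}, $N$ is a noncentral normal subgroup. Since $b\leq n-1$, we have $\alpha\in H$. Theorem \ref{main}, with $k=n-b$, gives a braid $\beta$ of the form (\ref{form}) with all $g_i\in N$ and $\omega(\beta)\geq n-b-1$. This proves (1), and Lemma \ref{ribbon} gives (2).

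Since $N$ is normal, $\beta=q\beta_0$ for some $q\in N$, where $\beta_0$ is the braid (\ref{stab}) that closes to $K$. Stanford \cite{Stanford} proves that multiplying a braid by an element of $\gamma_{m+1}P_n$ does not change the Vassiliev invariants of order at most $m$ of its closure. This gives (3).

If $n\geq5$, then $\phi(\beta)=\phi(\beta_0)$. Up to a unit, the Alexander polynomial of $\hat\beta$ is
\[
\frac{1-t}{1-t^n}\det\bigl(I-\phi(\beta)\bigr)
\]
by Burau's formula \cite{Birman}. This gives (4).

We have $e(\beta)=e(\alpha)+n-b$. For large $n$ this is less than $n(n-1)$, and also $n-b-1\geq5$. So (5) follows from Lemma \ref{hyperbolic}.

The lower bound in (\ref{growth}) follows from (1) and (2). The upper bound is (\ref{feller}), since $g_4$ is a concordance invariant.
\hfill$\Box$

\begin{remark}
{\rm Taking $b=1$ gives hyperbolic quasipositive ribbon knots with Alexander polynomial one that close braids with arbitrarily large $\omega$. Applying Theorem \ref{conc} to the mirror image of $K$ and reflecting shows that $\omega$ is also unbounded below on every concordance class. We determine $M_K(n)$ only up to the additive constant in (\ref{growth}). For slice knots the two bounds differ by one.}
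\end{remark}

\end{document}
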